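# Every 4-connected planar graph has quadratically many Hamiltonian cycles

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the minimum number of Hamiltonian cycles in a 4-connected planar graph on $n$ vertices is $\Theta(n^2)$. The best previous lower bound was linear. A quadratic bound was known for triangulations.

## 1. Introduction

Let $h(G)$ be the number of Hamiltonian cycles of $G$. Tutte [15] proved that $h(G)\ge1$ for every 4-connected planar graph. How small can $h(G)$ be when $G$ has $n$ vertices? The double wheel has $2(n-2)(n-4)$ Hamiltonian cycles.

For *triangulations* the order of magnitude is known. Hakimi, Schmeichel and Thomassen [6] conjectured that the double wheel is extremal. Brinkmann, Souffriau and Van Cleemput [3] proved a linear bound, and Liu, Wang and Yu [7] a quadratic one. Exponential bounds hold for 5-connected triangulations (Alahmadi, Aldred and Thomassen [1]) and for 4-connected triangulations with few 4-separators (Lo and Qian [8]).

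For *general* 4-connected planar graphs, the best known bound is the linear bound of Brinkmann and Van Cleemput [4]. To my knowledge, no superlinear bound was known even in the 4-regular case. We determine the order of magnitude.

**Theorem 1.** *There is $c>0$ such that every 4-connected planar graph on $n$ vertices has at least $cn^2$ Hamiltonian cycles.*

Our constant is not explicit, and we do not prove that the double wheel is exactly extremal. The proof also gives the following two results.

**Theorem 2.** *For every $\alpha$ there are $t$ and $K_0$ such that a 4-connected planar graph with $K\ge K_0$ disjoint subgraphs of treewidth at least $t$ has at least $K^\alpha$ Hamiltonian cycles.*

**Theorem 3.** *In a 4-connected plane graph on $n$ vertices, any two consecutive edges of a face lie together in at least $n/64$ Hamiltonian cycles.*

**Method.** Our proof loosely resembles that of Lo and Qian [8], which builds on [1]. They take many sites, each offering a choice that is compatible with Tutte's theorem. A small separator spoils only boundedly many sites. So either there are very many cycles or there are many small separators.

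In [8] the choice is which edge to delete, but no edge of a 4-regular graph can be deleted without losing 4-connectivity. Our sites are instead subgraphs of large treewidth, and the choice is between two ways of running Thomassen's induction for Tutte paths [14]. This gives Theorem 2.

When small separators exist, we use one to shrink the graph by a bounded amount while losing $\Omega(n)$ cycles. Liu, Wang and Yu [7] use an induction of this shape for triangulations. Our shrinking step is a counting version of protrusion replacement [2].

Besides the Tutte path theorems stated in Section 2, we use standard facts on tree decompositions and the following results.

* **Grid theorem** [9]. A planar graph with no $g\times g$ grid minor has treewidth $O(g)$.
* **Finite index** [5]. Fix a monadic second-order graph property and an integer $r$. Call two graphs with $r$ labelled boundary vertices equivalent if, whichever graph is glued to them along the boundary, both results have the property or neither has. Then there are finitely many equivalence classes.
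* **Dickson's lemma.** Every subset of $\mathbb N^k$ has finitely many minimal elements.

## 2. Tutte paths

Graphs are finite and simple. The *neighbours* of a set $U$ are the vertices outside $U$ adjacent to it, and they form the set $N(U)$. A vertex or edge of a plane graph is *outer* if it lies on the outer face, and *inner* otherwise.

A connected plane graph is **good** if every nonempty set of inner vertices has at least four neighbours. Its cut vertices are outer and its blocks are good. A connected subgraph of a good graph is good if every vertex that has lost an edge is outer in it. We use this without comment.

A **disc** is a 2-connected good graph. The outer cycle of a disc $J$ is always denoted by $C$. Every component left by a 2-cut of $J$ meets $C$, so the cut lies on $C$ and leaves exactly two components. Hence $J$ is 3-connected if $J-C$ is nonempty and connected and every outer vertex has an inner neighbour. Conversely, a 3-connected disc has these properties, and $C$ is induced.

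The following are known for every 2-connected plane graph $H$.

* **(S)** (Sanders [11], extending [14].) For distinct vertices $x,y$ and an outer edge $e$, there is an $x$–$y$ path $P$ through $e$ such that every component of $H-P$ has at most three neighbours, and at most two if it contains an outer vertex.
* **(E)** (Three Edge Lemma [13, 10].) Any three outer edges lie on a cycle $P$ with the same property.

Call a path or cycle $P$ in a good graph $H$ **Tutte** if every component of $H-P$ has at most two neighbours. In a disc, (S) and (E) give Tutte paths and cycles. Applying (S) block by block gives:

* **(T)** Let $a,b$ be distinct outer vertices of a good graph. An outer vertex or edge that lies on some $a$–$b$ path lies on a Tutte $a$–$b$ path.

To show that a Tutte path of a subgraph leaves no component, we use the following immediate observation.

* **(∗)** Suppose a set has at most two neighbours in a subgraph of a good graph $J$, but at least three in $J$. Then it has a further neighbour in $J$, and at least two further neighbours if all its vertices are inner in $J$.

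A **task** is a disc with three distinct *marked* outer vertices, two *terminals* $a,b$ and a *corner* $c$, in which every nonempty set of unmarked vertices has at least three neighbours. The marks divide the outer cycle into three *sides*. The two sides ending at $c$ are the *flanks*, and the third is the *base*.

A *solution* of a task $J$ is a Hamiltonian $a$–$b$ path, and $s(J)$ is the number of solutions. By (T), $s(J)\ge1$.

Relative to a larger disc $J$, a side is *old* if it is a subpath of $C$, and *new* if its interior vertices are inner in $J$.

**Lemma 4.** *Let $Q$ be the part of a disc $J$ on and inside a cycle carrying three marks. Suppose that every nonempty set of unmarked vertices of $Q$ has at least three neighbours in $J$, and that every side is old or new. Suppose also that, for each new side, all edges outside $Q$ at its interior vertices go to one vertex, its* guard. *Then $Q$ is a task.*

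*Proof.* A connected set of unmarked vertices with at most two neighbours in $Q$ meets at most one side. If it meets an old side, it has no further neighbour in $J$. Otherwise it is inner in $J$ and has at most one further neighbour. Both cases contradict (∗). ∎

The next lemma is a form of the main step in [14].

**Lemma 5 (patching).** *Let $J$ be a disc, $R$ a subpath of $C$, and $P$ a path in $J-R$ with two distinct ends on $C$. Assume:*

1. *Every nonempty set avoiding $P$ and the ends of $R$ has at least three neighbours.*
2. *Every component $K$ of $J-R-P$ has at most two neighbours on $P$, called its guards, and at most one if $K$ meets $C$.*

*Let the* span *of $K$ be the shortest subpath of $R$ containing $N(K)\cap R$. Let $Q_K$ be the graph induced by $K$ and its span.*

*(a) Every $K$ has a guard, and the spans are edge-disjoint. Each $Q_K$ is a task whose base is the span. Its flanks are new, except that one is old if $K$ meets $C$. Thus, replacing each span by a solution of $Q_K$ turns $R$ into a Hamiltonian path $R'$ of $J-P$ with the same ends.*

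*(b) The path $R'$ contains every edge of $R$ that lies in no span, and in particular every edge whose inner face meets $P$. If $K$ misses $C$ and has one guard, then $R'$ can be made to contain a prescribed edge of the span of $K$.*

*Proof.* By goodness and the assumptions, $K$ has at least two neighbours on $R$. Let $s,t$ be the ends of its span. Let $O$ be a cycle formed by the span and an $s$–$t$ path through $K$. The path $P$ lies outside $O$.

If $K$ had no guard, then $K$ together with the vertices on or inside $O$, other than $s,t$, would violate assumption 1. For the same reason $R$ has no chord. Since every component has a guard, no other component lies inside $O$. Hence the spans are edge-disjoint, and the inner face at an edge of a span does not meet $P$.

A cut vertex of $Q_K$ would cut off from $O$ a subset of $K$ whose only other neighbours are guards. This contradicts goodness if $K$ misses $C$, and assumption 1 otherwise. So $Q_K$ is 2-connected, and it is the whole part of $J$ on and inside its outer cycle. That cycle consists of the span and an $s$–$t$ path $W$ with nonempty interior in $K$.

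Suppose $K$ meets $C$. By assumption 2, and since $P$ has two vertices on $C$, the set $K\cap C$ is a single arc lying between an end of $R$ and the guard. Take the vertex of this arc next to the guard as the corner.

Suppose $K$ misses $C$. List the edges from the guards to $K$ in their order along $W$. No edge of one guard $q$ lies between two edges of the other guard $p$. Otherwise $q$ would lie strictly inside a cycle meeting $P$ only in $p$, although both ends of $P$ are on $C$. So we can choose a corner for which each flank has at most one guard. In both cases Lemma 4 gives (a).

For the last claim, take a Tutte $s$–$t$ path of $Q_K$ through the prescribed edge. A leftover component that meets the span is separated from the guard by this path. So the path is Hamiltonian by (∗). ∎

**Lemma 6 (2-cuts).** *Let $e$ be an outer edge and $\{p,q\}$ a 2-cut of a disc $J$. Let $J_1\ni e$ and $J_2$ be the two parts, each with the edge $pq$ added if necessary. Then both are discs, and some Tutte cycle of $J_1$ contains $e$ and $pq$.*

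*A Tutte cycle of $J_1$ through $e$ that uses only edges of $J$ is Tutte in $J$. One that uses $pq$ combines with every Tutte cycle of $J_2$ through $pq$ to give a Tutte cycle of $J$.*

*Proof.* Apply (E). The other claims follow from the definitions: a component containing one of $p,q$ already contains, or is adjacent to, the other. ∎

**Lemma 7 (merging).** *Let $J$ be a 3-connected disc. Let $A$ be a subpath of $C$ from $u$ to $v\neq u$, with last edge $v^-v$, such that $R=C-A$ is nonempty. Assume one of the following:*

1. *$A=uv$, $p=u$ and $M=J-C$.*
2. *$p$ is inner, and $M$ is a component of $J-C-p$ adjacent to $v$ but to no other vertex of $A$.*

*Let $D$ be the block of $J[M\cup\{p,v\}]+pv$ containing $pv$. Then $D$ is a disc with outer edge $pv$.*

*Every Tutte cycle of $D$ through $pv$, with $pv$ removed, extends to a Hamiltonian cycle of $J$. This cycle contains both edges of $C$ between $A$ and $R$, avoids $v^-v$, and visits $u,p,v,R$ in this order. Distinct Tutte cycles have distinct extensions.*

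*Proof.* In case 1, apply Lemma 5 to the given $u$–$v$ path.

In case 2, let $L$ consist of $A-v$ and the components of $J-C-p$ adjacent to it. Delete everything outside $L\cup M\cup\{p,v\}$ and contract $L$ into $p$. This draws $pv$ as an outer edge and shows that $D$ is a disc.

By (T), $J[L\cup\{p\}]$ has a Tutte $u$–$p$ path $P_0$ through $v^-$. Let $P$ be $P_0$ followed by the given $p$–$v$ path. We check assumption 2 of Lemma 5. It is clear for components outside $L$, so let $K\subseteq L$ be a component.

If $K$ meets $C$, then $P_0$ separates it from $R\cup\{v\}$. It then has at most two neighbours, which is impossible. So $K$ is inner. If it is adjacent to $v$, goodness forces it to be adjacent to $R$ too. Goodness also makes $M$ adjacent to $R$. Then $K$, $M$ and a new vertex in the outer face can each be joined to $P_0$, $v$ and $R$, giving a planar $K_{3,3}$ minor. So $K$ is not adjacent to $v$, and Lemma 5 applies.

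In both cases the given path is the $p$–$v$ subpath of the extension that avoids $R$. ∎

## 3. A linear bound with a prescribed edge

For a disc $J$ and an outer edge $e$, let $\tau(J,e)$ be the number of Tutte cycles through $e$. If $J$ is 3-connected, these are the Hamiltonian cycles through $e$. Let $\nu(J)$ be the number of vertices of degree at least 3.

**Proposition 8.** *If the disc $J$ is not a cycle, then $\tau(J,e)\ge \frac32+\frac{\nu(J)}{64}$.*

*Proof.* We use induction on $|J|$. A cycle has $\tau=1$ and $\nu=0$.

**Case 1: $J$ has a 2-cut.** In the notation of Lemma 6, put $\tau_1=\tau(J_1,e)$ and $\tau_2=\tau(J_2,pq)$.

If $pq\in E(J)$, then $\tau(J,e)\ge\tau_1+\tau_2$ and $\nu(J)\le\nu(J_1)+\nu(J_2)+2$. Otherwise $\tau(J,e)\ge\tau_1+\tau_2-1$ and $\nu(J)\le\nu(J_1)+\nu(J_2)$, and some $J_i$ is not a cycle. Either way the bound follows.

From now on $J$ is 3-connected, so $\nu(J)=|J|$. The wheel with four spokes has $\tau=3$, and we exclude it.

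**Case 2: five consecutive outer vertices have degree 3 and a common inner neighbour $p$.** Contract an edge $uv\ne e$ between two of them. The result is a 3-connected disc. Its Hamiltonian cycles through $e$ lift injectively to Hamiltonian cycles of $J$ through $e$ and $uv$. Lemma 5(b), with $P=upv$ and $R=C-\{u,v\}$, gives one more cycle through $e$. This suffices.

Call an edge of $C$ *free* if its two ends are adjacent, respectively, to two distinct inner vertices. We may now assume that any four consecutive edges of $C$ include a free edge. In particular $|J-C|\ge2$.

We use the following fact twice. Let $x$ be an inner vertex that is not a cut vertex of $J-C$ and has two neighbours on $C$. Then $J-C-x$ lies in one face of $J[C\cup\{x\}]$, so

$$x\text{ forms a facial triangle with an edge of }C.\tag{1}$$

**Case 3: $B=J-C$ is 2-connected.** By (1), $|J|\le\nu(B)+2|C|$. There are three disjoint edges between $C$ and $B$, so the number $\varphi$ of free edges is at least $\max(3,|C|/4)$.

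Write $e=au$. Walk along $C$ from $u$, away from $a$, and let $v^-v$ be the first free edge. If $v^-=u$, apply case 1 of Lemma 7. Otherwise all vertices from $u$ to $v^-$ have the same unique inner neighbour $p$, and we apply case 2. In both cases $D\supsetneq B$. By induction we get at least $\frac32+\nu(B)/64$ Hamiltonian cycles that contain $e$ and avoid $v^-v$.

Let $z,z'$ be inner vertices on the inner faces at $e$ and $v^-v$. For any other free edge $xy$, (E) gives a Tutte cycle of $J[B\cup\{x,y\}]$ through $xy$, $z$ and $z'$. By Lemma 5 it yields a Hamiltonian cycle containing both $e$ and $v^-v$.

On this cycle, $x$ and $y$ are the vertices of $C$ nearest to $z$ in the two directions. So these cycles are distinct. There are at least $\varphi-2\ge|C|/12$ of them, which suffices.

**Case 4: $J-C$ is not 2-connected.** Consider sets $M=B-p$, where $B$ is an end block of $J-C$ and $p$ is its cut vertex. If $J-C$ is an edge, $p$ may be either end. There are two disjoint such sets, and each has at least three neighbours on $C$.

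The connected graph $J-C-M$ lies in one face of $J[C\cup M]$. This face meets $C$ in a path with at least two edges and with ends $s,t\in N(M)$. Let $\Sigma$ be the other $s$–$t$ path of $C$, and let $m\ge2$ be its length. The paths $\Sigma$ for our two sets are edge-disjoint, so we may choose $M$ with $e\notin\Sigma$.

Put $H=J[M\cup\Sigma\cup\{p\}]-\{ps,pt\}$ and $d=\min(3,\deg_Bp)$. A *traversal* is a path in $H$ that joins two of $s,p,t$ and covers all of $H$ except possibly the third. There are six types, according to the ends and to whether the third vertex is covered.

Five types exist by (T) and (∗):

* For an $s$–$p$ traversal through $t$, prescribe $t$.
* For an $s$–$p$ traversal avoiding $t$, delete $t$ and prescribe its neighbour on $\Sigma$.
* The two $t$–$p$ types are symmetric to these.
* For an $s$–$t$ traversal avoiding $p$, delete $p$.

Whenever a vertex was deleted, the path separates it from any leftover component that meets $\Sigma$. So (∗) applies.

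There are also at least $d-1$ traversals from $s$ to $t$ through $p$. Indeed, if $d\ge2$ then $H+st$ is 2-connected. Draw it with outer cycle $\Sigma+st$, and apply (S) to $st$ and the ends of any edge at $p$. No component is left over, because $J$ is good and 3-connected. So every edge of $H$ at $p$ lies in such a traversal.

Form $J'$ by replacing $M$ and $\Sigma$ with a path $sv_1\dots v_dt$, and joining each $v_i$ to $p$. Suppress $s$ or $t$ if it now has degree 2. The vertex $p$ still has degree at least 4. A larger set of inner vertices containing $p$ has at least three old neighbours, as well as $v_1$. So $J'$ is a 3-connected disc, and
$$1\le |J|-|J'|\le |M|+m .$$

A Hamiltonian cycle of $J'$ crosses the new part in one path. There are $d-1$ possible $s$–$t$ paths through $p$. For each pair of ends, there is one path avoiding the third vertex. Replace each possibility by its own fixed traversal, choosing one through $s$ or $t$ if that vertex was suppressed and would otherwise be missed.

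This lifts the cycles counted by $\tau(J',e)$ injectively to $J$. It remains to find $(|M|+m)/64$ further cycles.

*Suppose $M=\{x\}$.* Then $m\le5$. By (T) and (∗), the graph obtained by deleting $x$ and the interior of $\Sigma$ has a Hamiltonian $s$–$t$ path through $e$. Complete it with $\Sigma$, inserting $x$ into any of the $m\ge2$ edges. At most one of these cycles is a lift, so we gain a cycle.

*Suppose $B$ is 2-connected.* By (1), $|M|\le\nu(B)+m$. By symmetry assume that $e$ is not incident with $s$. Apply case 2 of Lemma 7 with $v=s$, where $A$ runs from $e$ to $s$ and avoids $t$. By induction we get at least $\frac32+\nu(B)/64$ cycles through $e$. They use distinct traversals, each having $s$ as an interior vertex, so at most one is a lift.

At least $(m-5)/4$ free edges $xy$ of $\Sigma$ are incident with neither $s$ nor $t$. For each, take a Tutte cycle of $J[B\cup\{x,y\}]$ through $xy$ and $p$. Remove $xy$ and apply Lemma 5 with $R=C-\{x,y\}$.

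The components outside $M$ have $p$ as their only guard. The span of a component inside $M$ cannot contain $e$, since it would then contain their spans. So by Lemma 5(b) we can keep $e$. As in Case 3, the resulting traversals are distinct. Each has $p$ as an interior vertex, so at most two of these cycles are lifts.

The total gain is at least
$$\frac12+\frac{\nu(B)}{64}+\max\Big(0,\frac{m-13}{4}\Big)\ \ge\ \frac{\nu(B)+2m}{64}\ \ge\ \frac{|M|+m}{64}. \qquad ∎$$

**Proof of Theorem 3.** Let the edges be $av$ and $vb$. Delete $v$ and, if necessary, add $ab$ along the old path $avb$. Take the face incident with all neighbours of $v$ as the outer face. This gives a 3-connected disc with outer edge $ab$. Apply Proposition 8. ∎

## 4. Many subgraphs of large treewidth

In this section $J$ is a task with terminals $a,b$ and corner $c$. Its flanks are $X$ (from $a$ to $c$) and $Z$ (from $c$ to $b$), and its base is $Y$.

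A task $Q$ with $V(Q)\subseteq V(J)$ is a **descendant** of $J$ if the following hold.

* The inner vertices of $Q$ are inner in $J$.
* Every side of $Q$ is new or old, and distinct old sides lie within distinct sides of $J$.
* If both flanks of $Q$ are old, they lie in the flanks of $J$.

This relation is transitive. If a set of unmarked vertices of $Q$ meets the base and a flank of $J$, then it meets the two corresponding sides of $Q$. These are again the base and a flank.

Call $J$ **thin** if some inner face meets each of $X-c$, $Z-c$ and $Y$. Otherwise call it **thick**.

### 4.1 Thin tasks

**Lemma 9.** *Every task $J$ contains thick descendants $J_1,\dots,J_r$, where $r\ge0$, with these properties:*

1. *$\prod s(J_i)\le s(J)$.*
2. *$J-\bigcup V(J_i)$ has treewidth at most 9.*
3. *For each $i$ there is a set $W_i$ of at most six vertices, including the marks of $J_i$, such that every edge of $J$ at an unmarked vertex of $J_i$ lies in $J_i$ or ends in $W_i$.*

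*Proof.* A thick task needs no splitting. So let $J$ be thin, with witnessing face $f$. Choose $w\in X-c$, $w'\in Z-c$ and $y\in Y$ on $f$ as follows. If $f$ contains a terminal, assume by symmetry that it contains $b$. Then put $w'=y=b$, and put $w=a$ if $a\in f$. If $f$ contains no terminal, choose $y$ as close to $b$ as possible.

Curves in $f$ from one point to $w,w',y$ divide $J$ into parts $H_1\ni a$, $H_2\ni c$ and $H_3\ni b$, where $H_3=\{b\}$ if $y=b$. Since $J$ is a task, the graphs $H_1-y$, $H_2$ and $H_3$ are chains of blocks. They run from $a$ to $w$, from $w$ to $w'$ and from $w'$ to $b$, and may be single vertices. We mark each 2-connected block with its two ends in the chain and a corner.

* In $H_2$, a 2-connected block must contain $c$ as a non-terminal vertex. Take $c$ as its corner. Its flanks lie in $X$ and $Z$, and its base is new.
* In $H_3$, a 2-connected block must contain $y$ as a non-terminal vertex. Take $y$ as its corner. Its base lies in $Z$, one flank lies in $Y$, and the other is new.
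* In $H_1-y$, every 2-connected block has its base in $X$. Let $y^-$ precede $y$ on $Y$. If $y^-\ne a$, take $y^-$ as the corner of the first block, which then has one flank in $Y$. In every other case take any corner off $X$. All remaining flanks are new, with guard $y$.

By Lemma 4 these blocks are tasks, and they are descendants of $J$. Any choice of their solutions concatenates to a solution of $J$. They have fewer faces than $J$, so we can repeat until all tasks are thick. This gives property 1. Old sides inherit their guards and new sides have at most one, which gives property 3.

For property 2, add for each side of $J$ an auxiliary vertex adjacent to that whole side, and delete the unmarked vertices of all the $J_i$. We show by induction that the result has a tree decomposition with bags of size at most 10, in which one bag contains the three marks and the three auxiliary vertices. This is trivial for thick $J$.

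For thin $J$, take a path of bags, one for each block of the three chains. Each bag contains those six vertices, $y$, and the marks of its block (the ends, if the block is an edge). Attach to it the decomposition of that block. In doing so, identify each auxiliary vertex of the block with the corresponding one of $J$ if its side is old, and with $y$ if its side is new. ∎

### 4.2 Thick tasks

We use the following procedure, called *routing*. Its input is a good graph, two outer end vertices, and possibly a prescribed outer vertex lying on a path between them. Splitting off maximal 2-cuts in this way follows Schmid and Schmidt [12].

1. Keep only the chain of blocks between the two ends. Traverse the blocks that are edges.
2. In each other block, mark its two ends and a third outer vertex. Use the prescribed vertex if possible.
3. While the block has a nonempty connected set $U$ of unmarked vertices with only two neighbours $p,q$, delete a maximal such set and add $pq$ if it is absent.
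4. The result is a task. Choose a solution. For each added edge $pq$ that it uses, route the graph on $U\cup\{p,q\}$ from $p$ to $q$ and substitute the result.

By maximality, $p$ and $q$ are never deleted later in step 3. As in Lemma 6, the output is a Tutte path $P$.

The procedure also shows that the input is a subgraph of a graph built by clique-sums of order at most 2 from the following **parts**:

* the tasks used, each with an edge added between its terminals;
* cycles and edges;
* graphs which, after deleting at most two vertices, are subgraphs of the input disjoint from $P$.

Parts of the last kind come from discarded blocks and unused sets $U$.

The **$X$-expansion** of a task $J$ is defined as follows. Put $R=X-c$, and let $H$ be the component of $J-R$ containing $Z$. Let $d$ be the first vertex of $Y-a$, counted from $a$, that lies in the chain of blocks of $H$ from $c$ to $b$. Route $H$ from $c$ to $b$ through $d$, choosing corners off $Z$, and call the output $P$.

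Each 2-connected block of this chain has its base in $Z$. Its flanks are new, except that $dYb$ is a flank of the last block when $d\ne b$. No set deleted in step 3 meets an old side, since it would then have only two neighbours in $J$.

Hence $P$ contains $Z$ and $dYb$. The vertices of $Y$ strictly between $a$ and $d$ lie in a component attached to $P$ only at $d$. So Lemma 5 applies, and it shows in particular that $H=J-R$. Choose a solution of each $Q_K$. Then $R'$ followed by $P$ is a solution of $J$. All tasks used are descendants of $J$.

Fix a rule for all choices other than the choices of solutions, and let $s_X(J)\ge1$ be the number of possible outputs. The output determines every solution chosen. Choosing each solution uniformly at random therefore shows that some run satisfies
$$\prod_{Q\text{ used}}s(Q)\le s_X(J).\tag{2}$$
Define the $Z$-expansion and $s_Z(J)$ symmetrically, with $d'$ in place of $d$.

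**Lemma 10.** *If $J$ is thick, then $s(J)\ge s_X(J)+s_Z(J)\ge2$.*

*Proof.* Read solutions from $a$ to $b$. Outputs of the $X$-expansion visit $dYb$ after $c$, and outputs of the $Z$-expansion visit $aYd'$ before $c$. So it suffices to show that $d'$ does not come strictly before $d$ on $Y$.

Some inner face $f$ at $d$ meets $X-c$. Otherwise all edges at $d$ would lie in one block of $H$, and the predecessor of $d$ on $Y$ would lie in the chain. Likewise some inner face $f'$ at $d'$ meets $Z-c$.

Since $J$ is thick, $d\ne b$ and $d'\ne a$. If $d'$ came before $d$, a curve in $f$ from $d$ to $X-c$ would cross a curve in $f'$ from $d'$ to $Z-c$. Then $f=f'$, and $J$ would be thin. ∎

### 4.3 Sites

A **$t$-family** in a task is a family of disjoint sets of unmarked vertices, called *sites*, each inducing a connected graph of treewidth at least $t$. We always take $t\ge12$. In a thick task, the **density** of a family $\mathcal S$ is $|\mathcal S|/\log_2s(J)$. It is at most $|\mathcal S|$.

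A family in a descendant is *derived* from $\mathcal S$ if each of its sites is a subset of some $S\in\mathcal S$ and contains $S\cap C$. Passing to a derived family preserves each of these properties:

* **(I)** All sites meet a common side.
* **(II)** All sites meet the base and a common flank.

**Lemma 11.** *Let $J$ be thick, with a nonempty $t$-family of density $\rho$ whose sites avoid $X$. Then some thick descendant $J'$ with $s(J')\le s_X(J)$ has a derived $t$-family of density at least $\rho-11$.*

*If every original site meets $Z$ and has a neighbour in $X-c$, then every new site meets the base and a flank of $J'$.*

*Proof.* Take a run satisfying (2), and let $S$ be a site. Clique-sums do not increase treewidth, so $S$ induces treewidth at least $t$ in some part.

If this part comes from a task $Q$, assign $S$ to $Q$. Otherwise $S\cap K$ has treewidth at least $t-2$ for some component $K$ of $H-P$, and we assign $S$ to $Q=Q_K$. In both cases $Q$ has treewidth at least 10. Discard the sites assigned to $Q$ that contain a mark of $Q$ or a guard of $K$. At most five are discarded for each $Q$.

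A surviving site assigned to $Q_K$ lies within $K$. Now let $Q$ be a routing task. A component of $H-V(Q)$ attaches only at terminals, or at one vertex, or at the two ends of an edge of $Q$. If it meets $C$, it attaches only at marks. So, in either case, a surviving site $S$ gives a connected set $S\cap V(Q)$ in $Q$ that has treewidth at least $t$ and contains $S\cap C$.

Apply Lemma 9 to every task that was assigned a site, and let $J_1,\dots,J_r$ be all the thick tasks obtained. Each task contributes at least one. Each surviving set $S\cap V(Q)$ meets one of the $J_i$ obtained from $Q$. Discard it if it meets $W_i$. Otherwise it consists of unmarked vertices of $J_i$.

We have discarded at most $11r$ sites. Put $L=\sum\log_2s(J_i)$. By Lemma 10 and (2), $r\le L\le\log_2s_X(J)$. So some $J_i$ has density at least $(|\mathcal S|-11r)/L\ge\rho-11$.

Under the last hypothesis, $Q$ comes from a block of the chain from $c$ to $b$, and $S$ meets its base. Follow a path in $S$ from $Z$ to a neighbour of $R$, and then an edge into $R$. The first edge not in $Q$ starts on a new side of $Q$, which is a flank. So $S\cap V(Q)$ meets the base and a flank of $Q$, and hence those of $J_i$. ∎

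For every $t$ there is $t^+\ge t$ such that deleting outer vertices from a plane graph of treewidth at least $t^+$ leaves treewidth at least $t$. To see this, take a large grid minor. The branch sets containing outer vertices lie on one face of the grid, since joining them to a new vertex preserves planarity. So they miss a large subgrid.

Let $F_t(K)$ be the least value of $s(J)$ over all tasks having a $t$-family of size at least $K$.

**Lemma 12.** *Let $J$ be thick, with a $u$-family of density at least $\rho$, where $u\ge t^+$. Let $1\le m\le\rho/100$ be an integer. Then one of the following holds.*

*(a) $s(J)\ge m\,F_t(\rho/4)$.*

*(b) Some thick descendant $J'$ with $s(J')\le s(J)$ has a derived $u$-family of density at least $\rho/2$, in which each flank is met by more than a fraction $1/(4m)$ of the sites.*

*Proof.* Suppose (b) fails. Starting from $J_0=J$, we construct thick descendants $J_j$, for $j\le m$, with derived $u$-families of density at least
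$$\rho\Big(1-\frac{j}{4m}\Big)-11j\ \ge\ \frac\rho2.$$
In $J_j$ some flank, say $X$, is met by at most a fraction $1/(4m)$ of the sites. Discard these sites and apply Lemma 11. This gives $J_{j+1}$ with $s(J_{j+1})\le s_X(J_j)$.

Alternatively, delete $Z$ from every site of $J_j$ and keep a component of treewidth at least $t$ in each. Lemma 11, applied to $Z$, gives $s_Z(J_j)\ge F_t(\rho/2-11)\ge F_t(\rho/4)$.

By Lemma 10, $s(J_j)\ge s(J_{j+1})+F_t(\rho/4)$. Summing over $j$ gives (a). ∎

**Lemma 13.** *Let $J$ be thick, with a $t^+$-family of sufficiently large density $\rho$ whose sites all meet both flanks. Then some thick task $J'$ with $s(J')\le s(J)$ has a $t$-family of density at least $\rho/10$ satisfying (II).*

*Proof.* In each site $S_i$ choose a minimal $X$–$Z$ path $P_i$. Number these disjoint paths in their order along $X$, and group the sites into disjoint consecutive triples.

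In a triple $S_{i-1},S_i,S_{i+1}$, the set $S_i-X$ has a component of treewidth at least $t$, lying between $P_{i-1}$ and $P_{i+1}$. Join it to one of these two paths by a shortest path in the connected graph $J-(X-c)$. Then add the path that was reached, except for its vertex on $X$.

The resulting sets form a $t$-family of density at least $\rho/4$. Each avoids $X$, meets $Z$ and has a neighbour in $X-c$. Apply Lemma 11, and keep the sites meeting whichever flank is met more often. ∎

**Proof of Theorem 2.** Call $\alpha\ge0$ *attainable* if, for some $t$, we have $F_t(K)\ge K^\alpha$ for all large $K$. Clearly $0$ is attainable. Suppose $\alpha$ is attainable with a given $t$, and put
$$\delta=\frac1{2(\alpha+1)(\alpha+2)}.$$
We show that $\alpha+\delta/2$ is attainable with $t^{++}$. Iterating then shows that every $\alpha$ is attainable.

Suppose $K$ is large, $J$ has a $t^{++}$-family of size $K$, and $s(J)<K^{\alpha+\delta/2}$. Lemma 9 gives at most $\log_2 s(J)$ thick descendants. Each site that avoids all the sets $W_i$ lies in one of them. So we may pass to a thick task with density at least $K^{1-o(1)}$. We apply Lemma 12 three times.

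*First, take $m=\lceil K^\delta\rceil$.* Outcome (a) would give $s(J)\ge K^{\alpha+\delta-o(1)}$, so (b) holds. Keep the sites meeting one flank. They satisfy (I) and have density at least $K^{1-\delta-o(1)}$.

*Second, take $m=\lceil K^{\delta(\alpha+1)}\rceil$.* Again (a) would give $s(J)\ge K^{\alpha+\delta-o(1)}$, so (b) holds. Keep the sites meeting a flank other than the common side. All sites now meet two common sides. If these are the two flanks, apply Lemma 13. We obtain a $t^+$-family satisfying (II), of density at least
$$\rho=K^{1-\delta(\alpha+2)-o(1)}.$$

*Third, take $m=\lfloor\rho/100\rfloor$.* In outcome (b), at least three disjoint connected sites would each meet the interiors of all three sides. This would give a planar $K_{3,3}$ minor. So (a) holds, and
$$s(J)\ge m(\rho/4)^\alpha=K^{\alpha+1/2-o(1)},$$
a contradiction.

Finally, let $G$ be a 4-connected plane graph and $v$ a vertex. Then $G-v$ is a task, with two neighbours of $v$ as terminals and a third as corner. All but four of the given subgraphs supply sites, so $h(G)\ge F_t(K-4)$. ∎

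## 5. A large set with few neighbours

Let $A\subseteq V(G)$ with $A\cup N(A)\ne V(G)$. A **partial cycle** on $A$ is a set of edges, each meeting $A$, that forms disjoint paths and gives every vertex of $A$ degree 2. Its **pattern** is the graph on $N(A)$ obtained by suppressing the vertices of $A$.

Every Hamiltonian cycle restricts to a partial cycle, and partial cycles with the same pattern are interchangeable in it.

Given $q$, call a partial cycle *poor* if fewer than $q$ partial cycles have its pattern. Call a Hamiltonian cycle **$q$-rich at $A$** if its restriction is not poor.

**Proposition 14.** *For all $r\ge4$ and $q$ there are $\ell$ and $\gamma>0$ with the following property. Let $G$ be a 4-connected plane graph with $n$ vertices, $n$ sufficiently large. Suppose $G$ has a set of between $\ell$ and $2\ell$ vertices with at most $r$ neighbours. Then there is a set $A$ with $|A|\le2\ell$ and $|N(A)|\le r$ at which at least $\gamma n$ Hamiltonian cycles are $q$-rich.*

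*Proof.* Start with the given set as $A$. The *trace* of a Hamiltonian cycle is the cyclic order it induces on $A\cup N(A)$. A trace is *bad* if it comes from a cycle that is not $q$-rich.

Put $\theta=q\,2^{r^2}r!$. This bounds both the number of poor partial cycles and the number of bad traces. Put $\Delta=r(\theta+1)$, and take $\ell$ large in terms of $r$ and $q$.

**Case 1: some vertex has more than $\Delta$ edges meeting $A$.** One of these edges lies in no poor partial cycle. By Theorem 3 it lies in at least $n/64$ Hamiltonian cycles, all of which are rich.

**Case 2: some face has more than $\Delta$ vertices in $A$.** Make it the outer face, with boundary $C$. Then $G$ is a 3-connected disc. The graph $B=G-C$ has at least two vertices. It is 2-connected, since otherwise the vertices $s,p,t$ from Case 4 of Proposition 8 would form a 3-cut of $G$. Put $\nu=\nu(B)$, and let $\varepsilon>0$ be small in terms of $r$ and $q$.

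*Suppose $\nu\ge\varepsilon n$.* More than $r\theta$ edges of $C$ have both ends in $A$. For each bad trace and each $w\in N(A)$, forbid the pair formed by the vertices of $C\cap A$ nearest to $w$ in the two directions of that trace. Some edge $uv$ of $C$ within $A$ is not forbidden.

By Proposition 8, $G[B\cup\{u,v\}]$ has at least $\varepsilon n/64$ Tutte cycles through $uv$. All but boundedly many of them leave $A$, and hence meet $N(A)$. Their extensions from Lemma 7 are distinct and have traces that are not bad.

*Suppose $\nu<\varepsilon n$.* List the $m$ edges between $C$ and $B$, the *cross edges*, in cyclic order. The face between two consecutive cross edges contains at least one edge of $C$ or of the outer cycle of $B$, and at least two unless it is a triangle. So $m\le n$, and at most $n-m$ of these faces are not triangles.

Apart from the $\nu$ vertices counted by $\nu(B)$, every vertex has exactly two other edges, and so has at least two cross edges. It follows that $m\ge n-\nu$. It also follows that at least $n-3\nu$ vertices are *regular*, meaning that they have degree 4 and exactly two cross edges.

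So at most $6\nu$ cross edges have an irregular end, and at most $\nu$ of the faces are not triangles. A long run of cross edges therefore avoids both defects. It forms a path $x_1\dots x_L$ with
$$N(x_i)=\{x_{i-2},x_{i-1},x_{i+1},x_{i+2}\}\qquad(3\le i\le L-2).$$
For small $\varepsilon$ we can take $L=6\theta q+20$. Replace $A$ by $\{x_3,\dots,x_{L-2}\}$, which has four neighbours.

Suppose a partial cycle contains $x_{i-1}x_ix_{i+1}$, where $4\le i\le L-6$. If it continues to $x_{i+2}$, we may swap $x_i$ and $x_{i+1}$. Otherwise it must contain $x_{i+1}x_{i+3}x_{i+2}x_{i+4}$, and we may swap $x_{i+2}$ and $x_{i+3}$.

These swaps preserve the pattern, and they involve disjoint vertices for distinct multiples $i$ of 6. So a poor partial cycle contains $x_{i-1}x_ix_{i+1}$ for fewer than $q$ such $i$. Some such path therefore lies in no poor partial cycle, and Theorem 3 gives $n/64$ rich cycles.

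**Case 3: neither of the above holds.** Measure distance in the graph that joins two vertices when they share a face of $G$. Choose $k$ with $2^k>\theta$. The number of vertices of $A$ within distance $k+1$ of $V(G)\setminus A$ is bounded in terms of $r,\Delta,k$. Since $\ell$ is large, some $v_0\in A$ is further away than this.

Let $U$ be a largest component of $G-A$. Then $|U|\ge(n-2\ell)/r$. Fix $u_0\in U\cap N(A)$.

For $0\le i\le k$ we construct a 3-connected disc $J_i$ with $V(J_i)\subseteq V(G)$, an outer edge $e_i$, and a set $\mathcal T_i$ of at most $\theta/2^i$ bad traces, such that:

* The inner vertices of $J_i$ include $U$, and have the same edges in the same cyclic order as in $G$.
* The outer vertices of $J_i$ are within distance $i+1$ of $v_0$.
* Every Hamiltonian cycle of $J_i$ through $e_i$ is the cyclic order induced on $V(J_i)$ by a Hamiltonian cycle of $G$ whose trace is either not bad or in $\mathcal T_i$.

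Obtain $J_0$ and $e_0$ by deleting $v_0$ as in the proof of Theorem 3. Let $\mathcal T_0$ consist of all bad traces.

Suppose $J=J_i$ and $e_i=au$ are given, with $i<k$. An outer vertex of $J-C$ lies on a face of $J$ that meets $C$. Following that face until it first reaches $C$ shows that the vertex is within distance $i+2$ of $v_0$. So $U$ consists of inner vertices of $J-C$, and lies in a 2-connected block $B$ of $J-C$.

Take three disjoint $C$–$B$ paths. Let $x$ be the middle one of their starting vertices on the path $C-e_i$.

Walk from $u$ away from $a$. Stop at the first vertex $v$ such that two disjoint $C$–$B$ paths start on the arc from $u$ to $v$. This happens no later than $x$. If $v$ is next to $u$, use case 1 of Lemma 7.

Otherwise, by Menger's theorem, one vertex $p$ meets all $C$–$B$ paths starting on this arc before $v$. It is inner, because $J-C$ is connected and every outer vertex has an inner neighbour. Use case 2 of Lemma 7, with $M\supseteq B-p$.

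In both cases the two disjoint paths show that $D\supseteq B$. Every outer vertex of $D$ is outer in $J$ or in $J-C$. Apply Lemma 6 repeatedly, always keeping the part containing $U$, until we reach a 3-connected disc with a specified outer edge.

Each Hamiltonian cycle of this disc through that edge extends, preserving its cyclic order, to a Hamiltonian cycle of $J$ through $e_i$. The extension visits $a,u,u_0,x$ in this order.

Walking from $a$ instead gives a second disc, for which the order is $u,a,u_0,x$. These four vertices lie in $A\cup N(A)$, and no trace agrees with both orders. Choose as $J_{i+1}$ a disc whose order agrees with at most half of $\mathcal T_i$, and let $\mathcal T_{i+1}$ consist of the traces that agree.

At the end $\mathcal T_k$ is empty. Proposition 8, applied to $J_k$, gives at least $|U|/64$ rich cycles. ∎

## 6. Proof of Theorem 1

The following lemma is a standard protrusion argument; compare [2].

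**Lemma 15.** *Fix $t$ and $\ell$. Every 4-connected planar graph with sufficiently many vertices $n$ has either $\sqrt n$ disjoint subgraphs of treewidth at least $t$, or a set $A$ with $\ell\le|A|\le2\ell$ and $|N(A)|\le3t+2$.*

*Proof.* Recall that, in any tree decomposition, a family of connected subgraphs with no $k+1$ disjoint members is met by the union of $k$ bags.

Suppose the first outcome fails. By the grid theorem, $G$ has treewidth $O(n^{1/4})$. So there is a set $W$ of size $O(n^{3/4})$ such that $G-W$ has a rooted tree decomposition with bags of size at most $t$.

By planarity, at most $2|W|$ disjoint connected subgraphs of $G-W$ have three or more neighbours in $W$. Choose at most $2|W|$ bags meeting all such subgraphs. Close this set of bags under least common ancestors, which at most doubles it. Let $W'$ be the union of $W$ and these bags.

Every component of $G-W'$ has at most $2t+2$ neighbours. By planarity and 4-connectivity there are at most $2|W'|+1=O(n^{3/4})$ components. So one of them has at least $\ell$ vertices.

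Take a nice tree decomposition of this component with bags of size at most $t$ and an empty root bag. Choose a lowest node at or below which at least $\ell$ vertices have been forgotten. These vertices form the required set $A$. ∎

**Proof of Theorem 1.** Take $t$ from Theorem 2 with $\alpha=4$, and put $r=3t+2$.

A *fragment* is a graph with at most $r$ labelled, pairwise nonadjacent boundary vertices. Define partial cycles on its non-boundary vertices, and their patterns, as in Section 5. Its *count vector* records the number of partial cycles with each pattern.

Being planar and 4-connected is a monadic second-order property, so fragments fall into finitely many equivalence classes. Apply Dickson's lemma to the count vectors in each class. This gives a constant $\ell_0$ such that every fragment is equivalent to one that has at most $\ell_0$ vertices and a coordinatewise no larger count vector.

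Let $q$ exceed twice every entry of the count vector of every fragment with at most $\ell_0$ vertices. Take $\ell$ and $\gamma$ from Proposition 14. Choose $n_0\ge2\ell$ so large that Theorem 2 (with $K\ge\sqrt n$), Proposition 14 and Lemma 15 apply for all $n>n_0$. Put
$$c=\min\{n_0^{-2},\ \gamma/(8\ell)\}.$$

We prove $h(G)\ge cn^2$ by induction on $n$. For $n\le n_0$ this is Tutte's theorem. If $G$ has $\sqrt n$ disjoint subgraphs of treewidth at least $t$, then Theorem 2 gives $h(G)\ge n^2$.

Otherwise, Lemma 15 and Proposition 14 give a set $A$ with $|A|\le2\ell$ and $|N(A)|\le r$ at which at least $\gamma n$ Hamiltonian cycles are $q$-rich. The edges meeting $A$ form a fragment with boundary $N(A)$. Some entry of its count vector $(a_\pi)$ is at least $q$, so it has more than $\ell_0$ vertices.

Replace it by an equivalent fragment with at most $\ell_0$ vertices and count vector $(a'_\pi)\le(a_\pi)$. We obtain a 4-connected planar graph $G'$ with $n-2\ell\le|G'|<n$.

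Let $b_\pi$ be the number of ways to complete the pattern $\pi$ to a Hamiltonian cycle using edges of $G-A$. Then $h(G)=\sum a_\pi b_\pi$ and $h(G')=\sum a'_\pi b_\pi$. Whenever $a_\pi\ge q$, we have $a'_\pi\le a_\pi/2$. Hence
$$h(G)\ \ge\ h(G')+\frac{\gamma n}{2}\ \ge\ c(n-2\ell)^2+4c\ell n\ \ge\ cn^2. \qquad ∎$$
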